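# The Chaotic Phase of the Laser Model: Long-Time States and a Dynamical Entropy Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagarello and Sewell showed that, when the number $N$ of atoms tends to infinity at fixed times, the Dicke–Hepp–Lieb laser follows a classical orbit and relaxes to product states of maximal entropy density. This leaves open which orbits the quantum system occupies in the long run, and with what weights. We treat this question for stationary states, and for time averages over intervals long compared with $\log N$. (a) Their limits are mixtures of the product states, with respect to an invariant measure of the Maxwell–Bloch flow. (b) On each Morse set with a dominated splitting, this measure satisfies an entropy inequality, which in hyperbolic situations makes it a Sinai–Ruelle–Bowen (SRB) measure. (c) In the Lorenz phase of the gauge-symmetric single-mode laser, it is the gauge average of the SRB measure of the Lorenz attractor, as far as gauge-invariant observables on that attractor are concerned. For an explicit laser with three-level atoms, switched on from darkness, this determines the time-averaged state without any dynamical hypothesis.

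## I. Introduction

The laser model of Hepp and Lieb$^{(1)}$ is one of the few quantum many-body systems in which a phase transition far from equilibrium has been derived from the microscopic dynamics. Alli and Sewell$^{(2)}$ recast it as a quantum dynamical semigroup. They showed that, as the number $N$ of atoms tends to infinity at fixed times, its macroscopic variables obey the Maxwell–Bloch equations. These have normal, coherent and chaotic solutions, and for a single mode they contain the Lorenz equations$^{(3)}$. Bagarello and Sewell$^{(4)}$ (BS) then found the microscopic state along a given macroscopic orbit. It becomes a product state, which maximises the entropy density subject to the current values of the macroscopic variables.

In a chaotic phase, this does not tell us the state of the laser. A strange attractor carries infinitely many invariant measures, all compatible with the fixed-time limit, and that limit can fail after a time of order $\log N$. One therefore wants to know which measure the quantum dynamics selects. The natural candidate is the SRB measure, which Ruelle$^{(5)}$ advocated as the non-equilibrium steady state of a chaotic system. The effect of quantum fluctuations on the laser's Lorenz attractor was already debated in 1984$^{(6)}$, and numerical work on other Lindblad equations has recently led to an open-system version of Berry's conjecture$^{(7)}$.

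For classical Markov perturbations, the selection of SRB measures is known under hyperbolicity assumptions$^{(8)}$. On the quantum side, the usual mean-field estimates$^{(9)}$ deteriorate exponentially in time, while Fagnola and Mora$^{(10)}$ analyse the laser after the limit has been taken. Hernández, Ranard and Riedel, and Galkowski and Zworski$^{(11)}$, compare Lindblad and Fokker–Planck evolutions for much longer times. They treat finitely many canonical degrees of freedom, rather than atoms with individual reservoirs. To our knowledge, the long-time state of a chaotic many-atom laser has not been identified before.

The first difficulty is that the laser is not a classical Markov process. We monitor its reservoirs, which leaves the averaged state unchanged, and build from the output a classical record of the macroscopic variables. That monitoring keeps a state localised is a familiar idea$^{(12)}$. We prove that quantum noise makes the record so diffuse that it cannot follow any prescribed itinerary for long. A volume estimate in the manner of Ref. 13 converts this into an entropy bound. Passing from such itinerary bounds to entropy is also the strategy of Kifer$^{(8)}$ and, for closed quantum systems, of Anantharaman$^{(14)}$. The second difficulty, special to the Lorenz phase, is that gauge symmetry folds the flow near the dark state.

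Our results are the following.

(1) Limits of stationary states, and of time averages over intervals much longer than $\log N$, are mixtures of the BS product states (Prop. 3.2).

(2) The mixing measure satisfies an entropy inequality. Under hyperbolicity, it maximises the Kolmogorov–Sinai entropy minus the sum of the positive Lyapunov exponents (Theorem 3.3, Cor. 3.4).

(3) In the Lorenz phase, its restriction to the attractor is, up to gauge, a multiple of the SRB measure (Theorem 3.5).

(4) For an explicit three-level laser, the dynamical input is supplied by Tucker's theorem, and the time-averaged state is determined unconditionally (Cor. 3.6).

Section II specifies the model and Section III states the results. Section IV constructs the record. Sections V and VI prove the entropy principle and treat the Lorenz phase. Section VII discusses what remains open.

## II. The Model

**The Atoms.** There are $q$ species of $d$-level atoms, with $N$ atoms of each. We write
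$$\mathcal D_VA=V^*AV-\tfrac12\{V^*V,A\},$$
and let $e$ run through an orthonormal basis of the traceless Hermitian $d\times d$ matrices. Then $\sum_e\mathcal D_eA=(\operatorname{tr}A)I-dA$. An atom of species $\nu$ has a Lindblad generator $L_\nu$. We assume that it is *non-degenerate*: for some $\gamma>0$,
$$L_\nu-\gamma\textstyle\sum_e\mathcal D_e\quad\text{is a Lindblad generator.}\tag{2.1}$$

**The Radiation.** There are $n$ modes $a_l$, with generator
$$L_{rad}=\textstyle\sum_l\big(i\omega_l[a_l^*a_l,\cdot]+2\kappa_l\mathcal D_{a_l}\big),\qquad \omega_l\in\mathbf R,\ \kappa_l>0.$$

**The Composite System.** Put $\varepsilon=N^{-1/2}$, and let $\nu(r)$ be the species of atom $r$. For fixed matrices $V_{l\nu}$, the generator is
$$\mathcal L=\sum_rL^{(r)}_{\nu(r)}+L_{rad}+i[H,\cdot],\qquad H=\varepsilon\sum_{l,r}\big(a_l^*V^{(r)}_{l\nu(r)}+\text{h.c.}\big).\tag{2.2}$$
We call the model *gauge symmetric* if $\mathcal L$ commutes with a circle group that rephases the $a_l$ and acts on the atoms by one-atom unitaries.

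The BS model is gauge symmetric, with $d=2$, and its species are the residue classes of the sites modulo $n$. Condition (2.1) then reads $\gamma_2<2\gamma_1$, $|\eta|<1$, which is the interior of their parameter range. Their classes may differ in size by one. This adds a bounded term of order $1/N$ to (2.3) below and affects none of our estimates.

**The Macroscopic Dynamics.** Let $\hat x=(\hat\phi,\hat s)$ be the following list of $D$ self-adjoint operators. The $\hat\phi_i$ are the real and imaginary parts of the $\varepsilon a_l$. The $\hat s_i$ are the averages $N^{-1}\sum_{\nu(r)=\nu}e^{(r)}$. The commutation relations give
$$\mathcal L\hat x=F(\hat x),\qquad F(x)=A_0+A_1x+Q(x),\qquad Q(\phi,s)=\big(0,\textstyle\sum_i\phi_iK_is\big),\tag{2.3}$$
where the matrices $K_i$ are real and antisymmetric. Let $\tau_t$ be the flow of $F$ on $\mathbf R^D$, and $\tau'_t$ its derivative.

A point $x$ determines unit-trace matrices $\varrho_\nu(x)$, whose components along the $e$'s are the coordinates $s$. These evolve by Lindblad equations driven by $\phi$. By (2.1), such equations contract differences in trace norm at rate $\gamma d$. Since the field is damped, $\tau$ has a compact global attractor, on which the $\varrho_\nu(x)$ are density matrices. There we define the product state $\omega_x=\bigotimes_r\varrho_{\nu(r)}(x)$. These are the states shown by BS to maximise the entropy density at given $x$.

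An *affine factor* of $\tau$ is an affine surjection $\Pi$ that carries $F$ to a vector field on the target space.

**The States.** We write $\rho_t$ for the evolute of a state $\rho$, and $\hat n$ for the total photon number. A sequence of states $\rho^{(N)}$ is *regular* if each has finite moments of $\hat n$ of all orders and $\sup_N\rho^{(N)}(|\hat x|^2)<\infty$. We have
$$\mathcal L\hat n\le-c\hat n+CN,\qquad\mathcal L(1+\hat n)^p\le-c(1+\hat n)^p+C_{p,N}.\tag{2.4}$$
Hence regularity is preserved uniformly in time, stationary states exist, and every sequence of them is regular. Throughout, $c$ and $C$ denote positive constants independent of $N$.

## III. The Long-Time States

**Definition 3.1.** A regular sequence is *almost stationary* if, for some $t_N$ with $t_N/\log N\to\infty$,
$$\sup_{0\le t\le t_N}\|\rho^{(N)}_t-\rho^{(N)}\|\to0 .$$
It has *macroscopic limit* $m$, a probability measure on $\mathbf R^D$, if $\rho^{(N)}(e^{iv\cdot\hat x})\to\int e^{iv\cdot x}dm$ for all $v$.

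Stationary states are almost stationary. So are the time averages of any regular sequence over $[0,\bar t_N]$, provided that $\bar t_N/\log N\to\infty$, since evolving such an average for a time $t$ changes it by at most $2t/\bar t_N$.

**Proposition 3.2.** *Every almost stationary sequence has a subsequence with a macroscopic limit $m$. This measure is $\tau$-invariant and is carried by the global attractor. If the states are symmetric under permutations within each species, then they converge on local atomic observables to $\int\omega_x\,dm(x)$.*

A *trapping region* is a bounded open set $U$, possibly empty, with $\tau_t\bar U\subset U$ for all $t>0$. A *Morse set* is the maximal invariant subset of $\overline{U_2\setminus U_1}$, for trapping regions $U_1\subset U_2$. Attracting sets are Morse sets, and so are the chain-recurrence classes when there are finitely many$^{(15)}$.

A continuous invariant splitting $E\oplus E'$ over a compact invariant set $\Lambda$ is *dominated* if, for some $t_*>0$,
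$$\|\tau'_{t_*}|_{E'_x}\|\;\|(\tau'_{t_*}|_{E_x})^{-1}\|\le\tfrac12\qquad\forall x\in\Lambda .$$
We write $h(\mu)$ for the Kolmogorov–Sinai entropy of $\tau_1$, and $\chi^+$ for the sum of the positive Lyapunov exponents.

**Theorem 3.3.** *Let $m$ be the macroscopic limit of an almost stationary sequence. Let $\Lambda$ be a Morse set with a dominated splitting $E\oplus E'$, and suppose $m(\Lambda)>0$. Then $m_\Lambda=m(\cdot\,|\Lambda)$ satisfies*
$$h(m_\Lambda)\ge\int\log\big|\det\tau'_1|_E\big|\,dm_\Lambda .\tag{3.1}$$
*The same holds for any affine factor of $\tau$ and the image of $m$.*

We use the following classical results.

(K1) Every compactly supported invariant measure satisfies $h(\mu)\le\int\chi^+d\mu$. Equality holds exactly when $\mu$ has absolutely continuous conditional measures on unstable manifolds$^{(16)}$.

(K2) On a hyperbolic basic set, equality in (K1) can hold only if the set is an attractor. It then holds for exactly one measure, the SRB measure$^{(17)}$.

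**Corollary 3.4.** *Let $m$ be as above, and let $\Lambda$ be a Morse set.*

*(i) Under the hypotheses of Theorem 3.3, suppose that the exponents in $E$ are non-negative and those in $E'$ are non-positive, $m_\Lambda$-almost everywhere. Then $m_\Lambda$ maximises*
$$h(\mu)-\int\chi^+d\mu\tag{3.2}$$
*over all invariant probability measures, and the maximum is zero.*

*(ii) If $\Lambda$ is a hyperbolic basic set, then either $m(\Lambda)=0$, or $\Lambda$ is an attractor and $m_\Lambda$ is its SRB measure. In a gauge-symmetric model the same holds modulo gauge, if $U(1)$ acts freely on $\Lambda$ and $\Lambda/U(1)$ is a hyperbolic basic set.*

**Proof.** Part (i) follows from (3.1) and (K1). For (ii), take $E$ to be the unstable bundle and use (K2). In the symmetric case, the flow carries the gauge direction isometrically. The unstable bundle of the quotient therefore lifts to a dominating bundle with the same exponents. Passing to the quotient preserves entropy, because the flow is isometric on the fibres. ∎

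**Comment.** Suppose that the chain-recurrent set is a finite union of sets as in (ii), just one of which is an attractor. Then the macroscopic limit of the stationary states is its SRB measure, up to gauge. In particular, no weight remains on an unstable periodic orbit.

**The Single-Mode Laser.** Take $q=n=1$ and atoms of spin $J$, with $V=i\lambda J_-$. At resonance, and in the rotating frame, let $\omega=0$ and
$$LJ_\pm=-\gamma_1J_\pm,\qquad L(2J_z)=-\gamma_2(2J_z-\eta).$$
For spin $\frac12$ this is the single-mode BS model. Let $\alpha,s_-,p$ be the classical values of $\varepsilon a$, $J_-$ and $2J_z$. They obey the closed system
$$\dot\alpha=-\kappa\alpha+\lambda s_-,\qquad\dot s_-=-\gamma_1s_-+\lambda\alpha p,\qquad\dot p=-\gamma_2(p-\eta)-4\lambda\operatorname{Re}(\bar\alpha s_-).$$
Take $\gamma_1=1$, and put $\zeta_1=2\lambda\alpha$, $\zeta_2=2\lambda^2s_-/\kappa$ and $z=\lambda^2(\eta-p)/\kappa$. This defines an affine factor $\Pi$, whose flow on $\mathbf C^2\times\mathbf R$ is
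$$\dot\zeta_1=\sigma(\zeta_2-\zeta_1),\qquad\dot\zeta_2=(r-z)\zeta_1-\zeta_2,\qquad\dot z=-bz+\operatorname{Re}(\bar\zeta_1\zeta_2),\tag{3.3}$$
with $\sigma=\kappa$, $b=\gamma_2$ and $r=\lambda^2\eta/\kappa$. Gauge transformations act by $\zeta\mapsto e^{i\vartheta}\zeta$. For real $\zeta$, (3.3) is the Lorenz system.

For $r>1$, the eigenvalues at the origin are $\lambda_u>0$, $-\lambda_s=-\lambda_u-\sigma-1$ and $-b$. We say that the laser is in the *Lorenz phase* if the following two conditions hold.

(L1) The real Lorenz flow has a singular-hyperbolic attractor $\Lambda$ containing the origin. That is, $\Lambda$ is a transitive attracting set with hyperbolic equilibria and a dominated splitting $E^{cu}\oplus E^s$, where $E^s$ is a uniformly contracted line and areas in $E^{cu}$ are uniformly expanded.

(L2) None of the three eigenvalues is a sum of two or more of them, with repetitions allowed.

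Condition (L2) holds for almost all parameters. We need two more classical results.

(K3) A singular-hyperbolic attractor of a smooth three-dimensional flow supports a unique physical measure $\mu_L$, its SRB measure$^{(18)}$.

(K4) Condition (L1) holds for $(\sigma,b,r)=(10,8/3,28)$, by Tucker's theorem$^{(18,19)}$.

Let $\hat\Lambda$ be the union of the gauge transforms of $\Lambda$.

**Theorem 3.5.** *Let the laser be in the Lorenz phase, and let $m$ be the image under $\Pi$ of the macroscopic limit of an almost stationary sequence.*

*(i) For every continuous gauge-invariant function $f$,*
$$\int_{\hat\Lambda}f\,dm=m(\hat\Lambda)\int f\,d\mu_L .$$

*(ii) We have $m(\hat\Lambda)=1$ if the sequence consists of time averages over $[0,\bar t_N]$, where $\log N\ll\bar t_N\ll N$, of regular initial states with $\rho^{(N)}(|\hat x-x_0|^2)\to0$ and $\Pi x_0$ in the basin of $\hat\Lambda$.*

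*(iii) We have $m(\hat\Lambda)=1$ for all almost stationary sequences if the two non-zero Lorenz equilibria are linearly unstable and every other bounded entire Lorenz orbit tends to $\Lambda$.*

For spin $\frac12$, complete positivity forces $b\le2$, which excludes Tucker's parameters. For spin $1$ it does not. Let
$$LA=\tfrac49\big(\operatorname{tr}(\varrho_0A)I-A\big)+\tfrac{10}9\big(\mathcal D_{J_+^2/2}+\mathcal D_{J_-^2/2}\big)A,\qquad\kappa=10,\quad\lambda^2=1680,\tag{3.4}$$
where $\varrho_0=\operatorname{diag}(\frac23,\frac16,\frac16)$ and $J_z=\operatorname{diag}(1,0,-1)$.

**Corollary 3.6.** *Start the laser (3.4) with no photons and all atoms in the lowest level. If $\log N\ll\bar t_N\ll N$, then its time average over $[0,\bar t_N]$ has macroscopic limit $m_L$, the unique invariant measure whose image under $\Pi$ is the gauge average of $\mu_L$. On local atomic observables, it converges to $\int\omega_x\,dm_L(x)$.*

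**Proof.** Since $\varrho_0\ge I/6$, condition (2.1) holds. The operator $\mathcal D_{J_+^2/2}+\mathcal D_{J_-^2/2}$ multiplies $J_\pm$ by $-\frac12$ and $J_z$ by $-2$. Hence $\gamma_1=1$, $\gamma_2=8/3$ and $\eta=1/6$, which are Tucker's parameters. The eigenvalues at the origin are $(-11\pm\sqrt{1201})/2$ and $-8/3$. Comparing irrational parts in a supposed resonance gives (L2).

The initial point has $\zeta=0$, so its orbit tends to the origin, which lies in $\Lambda$. The states are gauge invariant and permutation symmetric. Theorem 3.5 therefore identifies the image of every subsequential limit.

Finally, $\Pi$ is injective on the global attractor. Indeed, two bounded entire orbits with the same image have the same field, so their atomic states solve the same contracting equation and coincide. Now apply Prop. 3.2. ∎

**Comment.** In the Hepp–Lieb limit, this laser stays dark for ever. By (4.6) below, it does stay dark for a time $c\log N$, so the scale $\log N$ cannot be lowered. In the limit state, unlike the BS states, distinct atoms are correlated. The covariance of their inversions is the variance of $p$ under $\mu_L$.

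## IV. A Classical Record of the Quantum Evolution

We divide time into $k=k_N$ steps of length $T$, where
$$T=\lceil(\log N)^{1/2}\rceil,\qquad kT/\log N\to\infty,\qquad k\le\log^2N .$$
Thus $e^{CT}=\varepsilon^{-o(1)}$, while every power of $\log N$ is $e^{o(T)}$.

For a smooth flow under which bounded sets have bounded forward orbits, put
$$\Phi_t(x)=\tau'_{T-t}(\tau_tx),\qquad S(x)=\Big(\int_0^T\Phi_t(x)\Phi_t(x)^\top dt\Big)^{1/2}.$$
The matrix $S$ describes the spread produced in one step by unit noise. On bounded sets,
$$\|S^{-1}\|+\|S^{-1}\tau'_T\|\le C,\qquad\|S\|+\|\nabla S\|\le e^{CT}.\tag{4.1}$$
The first bound follows by restricting the integral to $[T-1,T]$ and to $[0,1]$. The second follows from Gronwall's inequality.

**Definition 4.1.** A *diffuse chain* consists, for each $N$, of random points $Z_0,\dots,Z_k$ and decreasing events $G_0,\dots,G_k$, adapted to a filtration $(\mathcal F_j)$, with the following properties.

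(a) On $G_j$, the point $Z_j$ lies in a fixed bounded set.

(b) On $G_{j+1}$, we have $|S(Z_j)^{-1}(Z_{j+1}-\tau_TZ_j)|\le\varepsilon R_j$.

(c) On $G_j$, we have $P\big(G_{j+1},\,|Z_{j+1}-a|\le\varepsilon\mid\mathcal F_j\big)\le R_j/\det S(Z_j)$ for every $a$.

Here $R_j$ is $\mathcal F_j$-measurable and equals either $\log^CN$ or $e^{CT}$. In the latter case the step is *exceptional*. On $G_k$, the number of exceptional steps must be $o(k)$, uniformly.

The *path* of the chain is $Z(t)=\tau_{t-jT}Z_j$ for $jT\le t<(j+1)T$. On $G_k$, its jumps are at most $\varepsilon e^{CT}$.

**Proposition 4.2.** *Let an almost stationary sequence have macroscopic limit $m$. Then, for suitable $k$, there is a diffuse chain $(Y_j)$ without exceptional steps, such that $P(G_k)\to1$ and the law of $Y(t)$ tends to $m$ uniformly in $t\in[0,kT]$. The same holds for every affine factor.*

**The Record.** Put $\theta^2=\min(\gamma,\kappa_l/2)$, the minimum including all $l$. For an atomic coordinate, let $B_i=\theta\hat x_i/2\varepsilon$. For the real and imaginary parts of $\varepsilon a_l$, let $B_i$ be $\theta a_l/2$ and $-i\theta a_l/2$. In all cases,
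$$B_i+B_i^*=\theta\hat x_i/\varepsilon .\tag{4.2}$$

We can write $\mathcal L=i[H',\cdot]+\sum_V\mathcal D_V$ with the $B_i$ among the $V$'s. For the field, this is clear. For the atoms, apply to the $N$ operators $\sqrt\gamma\,e^{(r)}$ an orthogonal matrix whose first row is constant. This leaves the sum of their dissipators unchanged and exhibits the operator $\sqrt\gamma\,\hat x_i/\varepsilon$.

The associated stochastic Schrödinger equation gives random vector states $\psi_t$, adapted to a filtration $(\mathcal F_t)$, such that $\mathbf E\psi_t=\rho_t$ and
$$d\psi_t(A)=\psi_t(\mathcal LA)\,dt+\sum_V\big[\psi_t(V^*A+AV)-\psi_t(V+V^*)\psi_t(A)\big]dW_V .$$
The $W_V$ are independent Brownian motions, and $\mathbf E\psi_t(\hat n^p)$ is locally bounded in $t$ for every $p$. This is the existence theorem of Mora and Rebolledo$^{(20)}$. Its non-explosion hypothesis, with reference operator $(1+\hat n)^p$, follows from (2.4).

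Let $W$ be the vector of Brownian motions attached to the $B_i$. For a constant $g$ to be chosen, put $\beta=g/\theta$, and define the record by
$$dy_t=\big[F(y_t)+g(\psi_t(\hat x)-y_t)\big]dt+\beta\varepsilon\,dW_t,\tag{4.3}$$
with deterministic $y_0$. Since $y\cdot Q(y)=0$, it has moments of all orders. For an operator-valued function $A(y)$, Itô's formula and (4.2) show that the drift of $\psi_t(A(y_t))$ is $\psi_t(\mathcal GA(y_t))$, where
$$\mathcal GA=\mathcal LA+(F(y)-gy)\cdot\nabla A+\beta\varepsilon\sum_i(B_i^*\partial_iA+\partial_iA\,B_i)+\tfrac12\beta^2\varepsilon^2\nabla^2A .\tag{4.4}$$
The moment bounds justify taking expectations for all the functions used below.

We need two lemmas. In both, $t_0$ is a fixed time, $\mathbf E_0$ is expectation given $\mathcal F_{t_0}$, and $\delta_0=\psi_{t_0}(|\hat x-y_{t_0}|^2)$.

**Lemma 4.3.** *If $g$ is a sufficiently large constant, then for all $t\ge0$,*
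$$\mathbf E_0\psi_{t_0+t}(|\hat x-y_{t_0+t}|^2)\le e^{-t}\delta_0+C\varepsilon^2,\tag{4.5}$$
$$\mathbf E_0\psi_{t_0+t}(|\hat x-\tau_ty_{t_0}|^2)+\mathbf E_0|y_{t_0+t}-\tau_ty_{t_0}|^2\le Ce^{Ct}(\delta_0+\varepsilon^2).\tag{4.6}$$

**Lemma 4.4.** *Let $y_{t_0}$ lie in a fixed bounded set. Put $\ell=1+\delta_0/\varepsilon^2$, $S=S(y_{t_0})$ and $\Delta=(y_{t_0+T}-\tau_Ty_{t_0})/\varepsilon$. Then*
$$\mathbf E_0|S^{-1}\Delta|\le C\sqrt{T\ell}+\varepsilon e^{CT}\ell,\tag{4.7}$$
$$|\mathbf E_0e^{iv\cdot\Delta}|\le e^{-c|Sv|^2}+\varepsilon e^{CT}\ell\,(1+|v|)^3\qquad\forall v\in\mathbf R^D.\tag{4.8}$$

**Proof of Prop. 3.2, assuming Lemma 4.3.** Take $y_0=0$. By (4.5),
$$\mathbf E\psi_t(|\hat x-y_t|^2)\le C\varepsilon^2\qquad\text{for }t\ge\log N .$$
For such $t$, the Schwarz inequality gives $|\rho_t(e^{iv\cdot\hat x})-\mathbf Ee^{iv\cdot y_t}|\le C\varepsilon|v|$. The laws of the $y_t$ have bounded second moments. Hence, along a subsequence, they tend to a macroscopic limit $m$, uniformly for $\log N\le t\le t_N$. By (4.6), $m$ is invariant. By Poincaré recurrence, it is carried by the global attractor.

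In a symmetric state, the expectation of a product of observables of distinct atoms is, up to $O(1/N)$, that of the corresponding product of species averages. These averages are bounded. In the state $\psi_t$, the Schwarz inequality lets us replace them one at a time by their means, at an expected cost $O(\varepsilon)$. The means are within $O(\varepsilon)$ in $L^2$ of their values at $y_t$. This proves the last assertion. ∎

**Proof of Prop. 4.2, assuming Lemmas 4.3 and 4.4.** Choose $k$ with $\log N+kT\le t_N$, and put $Y_j=y_{\log N+jT}$. The assertion about the laws follows from the preceding proof and (4.6).

Let $\ell_j$ and $\Delta_j$ be the quantities of Lemma 4.4 for step $j$, so that $\mathbf E\ell_j\le C$. Let $U$ be a trapping region containing the global attractor. Define $G_j$ by the conditions
$$Y_0\in U,\qquad\ell_i\le\log^3N\ \ (i\le j),\qquad|S(Y_i)^{-1}\Delta_i|\le\log^5N\ \ (i<j).$$
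The jumps are then $o(1)$, so $Y_j\in U$ on $G_j$. This gives (a) and (b). Markov's inequality, (4.7) and $k\le\log^2N$ give $P(G_k)\to1$.

For (c), bound the indicator of a unit ball by a multiple of a Gaussian. On $G_j$, (4.8) gives
$$P(|\Delta_j-a|\le1\mid\mathcal F_j)\le C\int e^{-|v|^2/2}\,\big|\mathbf E(e^{iv\cdot\Delta_j}\mid\mathcal F_j)\big|\,dv\le\frac{C}{\det S}+\varepsilon e^{CT}\log^3N .$$
The last term is $o(1/\det S)$, by (4.1).

For an affine factor with linear part $\Pi_0$, mark its quantities by tildes. Then $\Pi_0\Phi_t=\tilde\Phi_t\Pi_0$, so $|S\Pi_0^\top v|$ is comparable with $|\tilde Sv|$. Thus (4.7) and (4.8) hold for $\Pi_0\Delta$ and $\tilde S$, and the same proof applies. ∎

**Proof of Lemma 4.3.** For self-adjoint $A$, put $\Gamma(A)=\sum_V[A,V]^*[A,V]$. Then $\mathcal L(A^2)=\{A,\mathcal LA\}+\Gamma(A)$, and $\Gamma(\hat x_i)\le C\varepsilon^2$. Write $\tilde x=\hat x-y=(\tilde\phi,\tilde s)$. Each $[\hat x_i,B_i]$ is a scalar of order $\varepsilon$, so (4.2) and (4.4) give
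$$\mathcal G|\tilde x|^2\le\sum_i\{\tilde x_i,F_i(\hat x)-F_i(y)\}-2g|\tilde x|^2+C\varepsilon^2 .$$
Let $\phi$ be the field part of $y$. The atomic part of $Q(\hat x)-Q(y)$ is
$$\textstyle\sum_i\phi_iK_i\tilde s+\sum_i\tilde\phi_iK_i\hat s .$$
The first sum contributes nothing to the anticommutator, since $K_i$ is antisymmetric. In the second, $\hat s$ is bounded and commutes with $\tilde\phi$. Using $\{A,A'\}\le A^2+A'^2$, we obtain
$$\sum_i\{\tilde x_i,F_i(\hat x)-F_i(y)\}\le C_0|\tilde x|^2,$$
with $C_0$ independent of $y$, $g$ and $N$. The choice $2g=C_0+1$ yields (4.5).

The same calculation, with $y$ replaced by $\tau_ty_{t_0}$ and $g=\beta=0$, bounds the first term of (4.6). The second term is then bounded by (4.5) and the triangle inequality. ∎

**Proof of Lemma 4.4.** Measure time from $t_0$, and put
$$z_t=\tau_ty_{t_0},\qquad M_t=F'(z_t),\qquad X=(\hat x-z_t)/\varepsilon,\qquad\Upsilon=(y-z_t)/\varepsilon .$$
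Write $\langle A\rangle_t=\mathbf E_0\psi_t(A(y_t))$. By (4.6), $\langle|X|^2+|\Upsilon|^2\rangle_t\le e^{CT}\ell$ for $t\le T$.

By (4.3) and variation of constants,
$$\Delta=\int_0^T\Phi_t\Big[g\varepsilon^{-1}(\psi_t(\hat x)-y_t)\,dt+\beta\,dW_t+\varepsilon Q(\Upsilon)\,dt\Big].$$
The definition of $S$ gives $\int_0^T\|S^{-1}\Phi_t\|^2_{HS}\,dt=D$. So (4.7) follows from (4.5), the Schwarz inequality and the Itô isometry.

To prove (4.8), put $v_t=e^{-g(T-t)}\Phi_t^\top v$ and $u_t=\Phi_t^\top v-v_t$. Then
$$\dot u_t=-M_t^\top u_t-gv_t,\qquad\dot v_t=-M_t^\top v_t+gv_t,\qquad u_T=0,\qquad v_T=v,$$
and $|u_t|+|v_t|\le e^{CT}|v|$. Define
$$\Xi=u_t\cdot X,\qquad B=\textstyle\sum_i(v_t)_iB_i,\qquad\mathcal W_t=e^{i\Xi}e^{iv_t\cdot\Upsilon}.$$
Thus $\langle\mathcal W_T\rangle_T=\mathbf E_0e^{iv\cdot\Delta}$.

The product rule
$$\mathcal L(AA')=(\mathcal LA)A'+A\mathcal LA'+\textstyle\sum_V[V^*,A][A',V]$$
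and Duhamel's formula give
$$(\partial_t+\mathcal L)e^{i\Xi}=i\int_0^1e^{is\Xi}\big((\partial_t+\mathcal L)\Xi\big)e^{i(1-s)\Xi}ds+\mathrm I,$$
$$\mathrm I=-\sum_V\int_{s_1+s_2+s_3=1}e^{is_1\Xi}[\Xi,V]^*e^{is_2\Xi}[\Xi,V]e^{is_3\Xi}\,ds_1ds_2 .$$
Here the $s_i$ are non-negative, and we may use the one-atom and one-mode Lindblad operators of (2.2). Moreover,
$$(\partial_t+\mathcal L)\Xi=-gv_t\cdot X+\varepsilon u_t\cdot Q(X),$$
$$\big(\partial_t+(F(y)-gy)\cdot\nabla\big)(v_t\cdot\Upsilon)=-gv_t\cdot z_t/\varepsilon+\varepsilon v_t\cdot Q(\Upsilon).$$
By (4.2), the two terms containing $g$ add up to $-\beta(B+B^*)$. Therefore
$$(\partial_t+\mathcal G)\mathcal W_t=\big(\mathrm I+\mathrm{II}+\mathrm{III}-\tfrac12\beta^2|v_t|^2e^{i\Xi}\big)e^{iv_t\cdot\Upsilon},$$
where
$$\mathrm{II}=i\beta\Big(B^*e^{i\Xi}+e^{i\Xi}B-\int_0^1e^{is\Xi}(B+B^*)e^{i(1-s)\Xi}ds\Big),$$
$$\mathrm{III}=i\varepsilon\int_0^1e^{is\Xi}\big(u_t\cdot Q(X)+v_t\cdot Q(\Upsilon)\big)e^{i(1-s)\Xi}ds .$$
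We estimate the three terms in turn.

*Term I.* For a field operator $V$, the commutator $[\Xi,V]$ is a scalar. For an atomic one, it is a one-atom operator of norm $O(\varepsilon|u_t|)$, which commutes with $e^{is\Xi}$ up to $O(\varepsilon^2|u_t|^2)$. There are $O(N)$ of these, so
$$\mathrm I=-\tfrac12\Gamma(\Xi)e^{i\Xi}+O(\varepsilon|u_t|^3)$$
in norm. The operator $\Gamma(\Xi)$ is an affine function of $\hat s$, with coefficients $O(|u_t|^2)$.

Mode $l$ contributes to $\Gamma(\Xi)$ the square of the corresponding part of $u_t$, multiplied by $\kappa_l/2$. For the atoms, use (2.1) and the identity
$$\textstyle\sum_e[A,e]^*[A,e]=\operatorname{tr}(A^2)I+dA^2,$$
valid for traceless Hermitian $A$. Together these give $\Gamma(\Xi)\ge\theta^2|u_t|^2$.

*Term II.* We have $e^{is\Xi}Be^{-is\Xi}=B+is[\Xi,B]+O(\varepsilon|u_t|^2|v_t|)$ in norm. Hence
$$\mathrm{II}=-\tfrac12\beta\big([\Xi,B]+[\Xi,B]^*\big)e^{i\Xi}+O(\varepsilon|u_t|^2|v_t|).$$
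The atomic part of $[\Xi,B]$ is anti-Hermitian and drops out. The field part is a scalar, of modulus at most $\theta|u_t||v_t|/4$.

*Term III.* The commutators $[X_i,X_j]$ are bounded, so $\|[X_i,e^{is\Xi}]\|\le C|u_t|$. The Schwarz inequality bounds the expected contribution of III by
$$C\varepsilon(|u_t|+|v_t|)\big(\langle|X|^2+|\Upsilon|^2\rangle_t+|u_t|^2\big).$$

Apart from these errors, $(\partial_t+\mathcal G)\mathcal W_t=-\hat q_t\mathcal W_t$, where $\hat q_t$ is self-adjoint and
$$\hat q_t\ge\tfrac12\theta^2|u_t|^2-\tfrac14\beta\theta|u_t||v_t|+\tfrac12\beta^2|v_t|^2\ge c|\Phi_t^\top v|^2 .$$
The variance of $\hat q_t$ in $\langle\cdot\rangle_t$ is at most $C\varepsilon^2|u_t|^4\langle|X|^2\rangle_t$. We may therefore replace $\hat q_t$ by its mean, and obtain
$$\Big|\frac d{dt}\langle\mathcal W_t\rangle_t+\langle\hat q_t\rangle_t\langle\mathcal W_t\rangle_t\Big|\le\varepsilon e^{CT}\ell\,(1+|v|)^3 .$$
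Since $|\langle\mathcal W_0\rangle_0|\le1$ and $\int_0^T|\Phi_t^\top v|^2dt=|Sv|^2$, integration gives (4.8). ∎

## V. The Entropy Principle

The remaining arguments are classical. In this section, $D$ is the dimension of the space on which the flow acts. Let $\Lambda$ be a compact invariant set with a dominated splitting $E\oplus E'$, and put
$$f=\tau_{t_*},\qquad J(x)=\big|\det f'(x)|_{E_x}\big|,\qquad n=\lfloor kT/t_*\rfloor .$$

**Proposition 5.1.** *Let $(Z_j)$ be a diffuse chain, and let $G\subset G_k$ satisfy $\liminf P(G)>0$. Suppose that, uniformly in $t$, the path $Z(t)$ lies within $o(1)$ of $\Lambda$ on $G$, and its law given $G$ tends to an invariant measure $\mu$. Then*
$$h(\mu)\ge\int\log\big|\det\tau_1'|_E\big|\,d\mu .$$

This rests on the following bound for itineraries.

**Lemma 5.2.** *For each $\delta>0$ and all sufficiently small $r>0$, we have, uniformly in $x_0,\dots,x_n\in\Lambda$,*
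$$P\big(G_k,\ |Z(it_*)-x_i|\le r\ \ \forall i\le n\big)\le e^{\delta n+o(n)}\prod_{i<n}J(x_i)^{-1}.\tag{5.1}$$

**Proof of Prop. 5.1, assuming Lemma 5.2.** Choose a finite partition $\mathcal P$ of a neighbourhood of $\Lambda$ into sets with $\mu$-null boundaries, each lying within $r$ of a marked point of $\Lambda$. Take $r$ so small that (5.1) holds and $\log J$ varies by at most $\delta$ over a distance $r$.

Let $H_N$ be the Shannon entropy, given $G$, of the sequence of cells visited at the times $it_*$. Taking logarithms in (5.1) and averaging gives
$$H_N\ge n\Big(\int\log J\,d\mu-2\delta-o(1)\Big).$$
For fixed $l$, the law of any $l$ consecutive cells tends, uniformly, to their law under $\mu$, because the jumps are $o(1)$. By subadditivity,
$$\limsup H_N/n\le l^{-1}H_\mu\big(\mathcal P\vee f^{-1}\mathcal P\vee\dots\vee f^{1-l}\mathcal P\big).$$
Let $l\to\infty$ and then $\delta\to0$. We get $t_*h(\mu)\ge\int\log J\,d\mu$, which is the assertion. ∎

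**Proof of Lemma 5.2.** There are at most $2^k=e^{o(n)}$ possible sets of exceptional steps, so we may fix one. The $R_j$ are then numbers, with $\prod R_j=e^{o(n)}$.

Tile space by cubes of diameter $\varepsilon$. Let $Q_0,\dots,Q_k$ be a sequence of cubes that the chain can visit on the event in (5.1). By (c) and successive conditioning, the probability of doing so is at most
$$\prod_{j<k}R_j\sup_{Q_j}(\det S)^{-1}.$$
By (4.1), $\det S$ varies only by a factor $1+o(1)$ on each cube.

For $(z_0,\dots,z_k)\in\prod Q_j$, define $\xi=(\xi_0,\dots,\xi_{k-1})$ by
$$z_{j+1}=\tau_Tz_j+\varepsilon S(z_j)\xi_j .\tag{5.2}$$
By (b) and (4.1), $|\xi_j|\le CR_j$. The path $z(t)$ of this sequence satisfies $|z(it_*)-x_i|\le2r$ for all $i$. The map $(z_0,\dots,z_k)\mapsto(z_0,\xi)$ is injective, with Jacobian $\prod_{j<k}(\varepsilon^D\det S(z_j))^{-1}$.

Summing over the sequences of cubes, we bound the probability in (5.1) by
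$$C^k\varepsilon^{-D}\prod_jR_j^{D+1}\;\sup_\xi\operatorname{vol}(\mathcal B_\xi).$$
Here $|\xi_j|\le CR_j$, and $\mathcal B_\xi$ is the set of those $z_0$ whose path under (5.2) satisfies $|z(it_*)-x_i|\le2r$ for all $i$. The prefactor is $e^{o(n)}$, since $kT\gg\log N$.

It remains to bound the volume for fixed $\xi$. Take two points of $\mathcal B_\xi$, with sequences $(z_j)$ and $(\bar z_j)$. Their orbits are bounded, so
$$|z_j-\bar z_j|\le e^{CT}|\tau_Tz_j-\tau_T\bar z_j| .$$
By (4.1), each jump in (5.2) therefore changes their difference by a relative amount at most $\varepsilon e^{CT}=o(1)$. The differences $e_i=z(it_*)-\bar z(it_*)$ thus satisfy
$$|e_{i+1}-f'(x_i)e_i|\le(Cr+o(1))|e_i| .$$
The same estimate holds for tangent vectors. Also, $|x_{i+1}-f(x_i)|\le Cr$ whenever $\mathcal B_\xi$ is non-empty.

Consider the cones $\{e+e':e\in E_x,\ e'\in E'_x,\ |e'|\le a|e|\}$. Choose $a$ so small that $f'(x)$ multiplies volume, on any subspace of dimension $\dim E$ in the cone, by at least $e^{-\delta/2}J(x)$. By domination, $f'$ halves the aperture of the cones. So, for small $r$ and large $N$, non-zero differences and tangent vectors remain non-zero and remain in the cones. The volume factor at step $i$ is at least $e^{-\delta}J(x_i)$.

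Now fix an affine subspace parallel to $E_{x_0}$. On its intersection with $\mathcal B_\xi$, map $z_0$ to the projection of $z(nt_*)$ onto $E_{x_n}$ along $E'_{x_n}$. This map is injective and has bounded image. Its Jacobian is at least $ce^{-\delta n}\prod J(x_i)$. The area formula and Fubini's theorem give
$$\operatorname{vol}(\mathcal B_\xi)\le Ce^{\delta n}\prod_{i<n}J(x_i)^{-1}.\qquad∎$$

**Proof of Theorem 3.3.** Take the chain of Prop. 4.2, and trapping regions $U_1\subset U_2$ defining $\Lambda$. Invariance of $m$ gives $m(\partial U_i)=0$. It also shows that almost every orbit is either always or never in $U_i$, so $m(U_2\setminus U_1)=m(\Lambda)$.

On $G_k$ the jumps are $o(1)$. Hence $Y(t)\in U_i$ implies $Y(t')\in U_i$ for all $t'\ge t+1$. The probabilities of these events all tend to $m(U_i)$, so the events differ from one another by probability $o(1)$. Put
$$G=G_k\cap\{Y_0\in U_2,\ Y_k\notin U_1\}.$$
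Then $G$ differs from $\{Y(t)\in U_2\setminus U_1\}$ by probability $o(1)$, uniformly in $t$. Thus $P(G)\to m(\Lambda)$, and the law of $Y(t)$ given $G$ tends to $m_\Lambda$.

On $G$, the path stays in $U_2\setminus U_1$ for $1\le t\le kT-1$. Since $T\to\infty$, any limit of points $Y(t)$ with $T\le t\le(k-1)T$ has its entire orbit in $\overline{U_2\setminus U_1}$, and so lies in $\Lambda$. Discard the first and last steps, and apply Prop. 5.1. The proof for a factor is identical. ∎

## VI. The Lorenz Phase

We cannot simply apply Theorem 3.3 to $\hat\Lambda$. Near the origin the unstable coordinate is complex, and the gauge-invariant future of an orbit depends on its modulus. This folds the flow. We shall instead extract from the record a diffuse chain for the real Lorenz flow.

In this section, $\tau$ is the flow (3.3). We write $S_{\mathbf C}$ and $S$ for the matrices of Section IV belonging to the complex and real flows. The notation $A\lesssim A'$ means $|A|\le e^{CT}A'$.

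The flow commutes with gauge rotations and with complex conjugation. The quantity
$$w=\operatorname{Im}(\bar\zeta_1\zeta_2)$$
obeys $\dot w=-(\sigma+1)w$, and it vanishes exactly on the gauge transforms of real points.

The set $\Lambda$ is invariant under $\zeta\mapsto-\zeta$, since transitive attracting sets that meet must coincide. A backward orbit that stays near $\hat\Lambda$ has $w=0$. It is therefore a gauge transform of a real backward orbit near $\Lambda$, and lies in $\hat\Lambda$. By Conley's criterion$^{(15)}$, $\hat\Lambda$ is the maximal invariant set of a trapping region $U$. Also, $\hat\Lambda$ meets the axis $\zeta=0$ only at the origin, because the other points of the axis have unbounded backward orbits.

**Lemma 6.1.** *Let $(Y_j)$ be a diffuse chain for (3.3) without exceptional steps. Suppose that, on $G_j$, the segment $\tau_{[0,T]}Y_j$ lies within $o(1)$ of $\hat\Lambda$ and $w(Y_j)\lesssim\varepsilon$, uniformly in $j$. Then there is a diffuse chain $(Z_j)$ for the real Lorenz flow, with the same events $G_j$, such that on $G_k$ the point $Z(t)$ is uniformly within $o(1)$ of the gauge orbit of $Y(t)$.*

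**Proof of Theorem 3.5, assuming Lemma 6.1.** (i) We may suppose that $m(\hat\Lambda)>0$. Take the chain of Prop. 4.2 for the factor $\Pi$, and intersect its events with $\{Y_0\in U\}$. On these events,
$$|w(Y_{j+1})|\le e^{-(\sigma+1)T}|w(Y_j)|+\varepsilon e^{CT}.$$
After discarding the first $O(T^{-1}\log N)=o(k)$ steps, the hypotheses of Lemma 6.1 hold. As in the proof of Theorem 3.3, the law of $Y(t)$ given $G_k$ tends to $m_{\hat\Lambda}$.

Multiply the $\zeta$-components of the resulting real chain by one independent random sign. The law of $Z(t)$ given $G_k$ then tends to $\mu$, the unique symmetric measure on $\Lambda$ that agrees with $m_{\hat\Lambda}$ on gauge-invariant functions. This measure is invariant, and Prop. 5.1 gives
$$h(\mu)\ge\int\log\big|\det\tau_1'|_{E^{cu}}\big|\,d\mu .\tag{6.1}$$

Consider the ergodic components of $\mu$. For a component carried by an equilibrium, the left side of (6.1) is zero and the right side is positive. For any other component, the exponents in $E^{cu}$ are $0$ and $\chi^+>0$, so the right side equals $\chi^+$ and (K1) gives the reverse inequality.

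Both sides of (6.1) are averages over the components. Hence almost every component is non-singular and satisfies $h=\chi^+$. By (K1), it has absolutely continuous unstable conditional measures. By absolute continuity of the stable foliation, it is physical. By (K3), it is $\mu_L$.

(ii) Start the record at $y_0=x_0$, and put $\delta_N=\rho^{(N)}(|\hat x-x_0|^2)$. By Lemma 4.3,
$$\mathbf E|y_{t+s}-\tau_sy_t|^2\le C(e^{-t}\delta_N+\varepsilon^2)\qquad(0\le s\le1),$$
where in this display $\tau$ is the full flow. The sum of these bounds over the integers $t\le\bar t_N$ tends to zero. With probability tending to one, all unit steps of the record therefore have error $o(1)$. The record then remains bounded, and $\Pi y_t$ enters $U$ within a bounded time and stays there at integer times. The same estimate controls intermediate times.

By (4.5), the macroscopic limit of the time averages is the limit of the time-averaged law of $y_t$. Hence $m(\bar U)=1$, and invariance gives $m(\hat\Lambda)=1$.

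(iii) Take $U_1=U$, and let $U_2$ be a trapping region containing $U$ and the global attractor. Bounded entire orbits have $w=0$. By hypothesis, the resulting Morse set is therefore the circle of non-zero equilibria. Let $E$ be their unstable bundle, and $E'$ the complementary spectral bundle. This splitting is dominated, and every invariant measure on the circle violates (3.1). So the circle has measure zero, and $m(\hat\Lambda)=1$. ∎

**Proof of Lemma 6.1.** We work on the events $G_j$, and write $R=\log^CN$ for the constant of the given chain.

*Coordinates at the origin.* By (L2) and Sternberg's theorem$^{(21)}$, the flow is smoothly conjugate near the origin to its linear part, by a map tangent to the identity. Averaging this map over rotations and conjugation makes it equivariant. We obtain coordinates $(u,v,z')\in\mathbf C^2\times\mathbf R$, in which the flow is
$$(u,v,z')\mapsto(e^{\lambda_ut}u,\ e^{-\lambda_st}v,\ e^{-bt}z').$$
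Rotations and conjugation act on $(u,v)$ as they do on $\zeta$, and $|u|+|v|$ is comparable with $|\zeta|$. After rescaling, the chart covers twice the box $\mathcal B=\{|u|,|v|,|z'|\le1\}$. Near $\hat\Lambda$ and outside $\mathcal B$, we have $|\zeta|\ge c$.

*Two real representatives.* To form the *outer representative* of a point, rotate it so as to maximise $|\operatorname{Re}\zeta|$, and discard the imaginary part. After this rotation, $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ are orthogonal, and the product of their lengths is $|w|$. The representative therefore lies within $C|w|/|\zeta|$ of the gauge orbit.

For a sign $\varsigma$, the *inner representative* is the real point with coordinates $(|u|,\varsigma|v|,z')$. Define its mismatch by
$$\mathfrak m=\big|\bar uv-\varsigma|u||v|\big| .$$
By rotating the larger of $u,v$ to the real axis, we see that this representative lies within $C\mathfrak m/|\zeta|$ of the gauge orbit. Both representatives are understood up to the symmetry $\zeta\mapsto-\zeta$, which we denote by $\pm$.

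The function $\operatorname{Im}(\bar uv)$ vanishes where $w=0$ and has gradient $O(|\zeta|)$. Hence it is $O(|w|)$. Consequently,
$$\mathfrak m\le2|\operatorname{Im}(\bar uv)|\le C|w|\qquad\text{if }\varsigma=\operatorname{sgn}\operatorname{Re}(\bar uv).\tag{6.2}$$

*The real chain.* Call step $j$ *inner* if $Y_j\in\mathcal B$ and one of the following holds:

- $|u|\le\varepsilon^{1/4}$;
- $|u|\le e^{-\lambda_uT}$ and step $j-1$ is inner.

Call it *outer* otherwise. During an inner step, $\tau_{[0,T]}Y_j\subset\mathcal B$. At the start of an outer step, $|\zeta|\ge c\varepsilon^{1/4}$.

For each maximal run of inner steps, fix $\varsigma$ as in (6.2) at its first point. The flow multiplies $\mathfrak m$ by $e^{-(\sigma+1)T}$ in each step, and a jump adds at most $\varepsilon e^{CT}$. So $\mathfrak m\lesssim\varepsilon$ throughout the run, including its endpoint.

Let $Z_0$ be the representative of $Y_0$ of the type of step $0$. Let $Z_{j+1}$ be the representative of $Y_{j+1}$ of the type of step $j$, with its sign chosen to minimise $|S(Z_j)^{-1}(Z_{j+1}-\tau_TZ_j)|$.

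The distance from $Z_j$ to the gauge orbit of $Y_j$ is bounded both by $C|\zeta|$ and by the estimates above. It is therefore $\lesssim\varepsilon^{1/2}$. This gives (a) and the closeness of the paths.

Declare a step exceptional if its type differs from that of its predecessor. In a completed inner run, $|u|$ rises from at most $\varepsilon^{1/4}$ to more than $e^{-\lambda_uT}$. This takes at least $cT^{-1}\log N$ steps, a number that tends to infinity. So there are $o(k)$ exceptional steps. It remains to verify (b) and (c).

*Ordinary outer steps.* Choose the gauge in which $Y_j$ has real part $Z_j$. Its imaginary part is $\lesssim\varepsilon^{3/4}$. By conjugation symmetry, the real part of $\tau_TY_j$ is an even function of this imaginary part. It therefore differs from $\tau_TZ_j$ by an amount $\lesssim\varepsilon^{3/2}$.

The point $Y_{j+1}$ also has imaginary part $\lesssim\varepsilon^{3/4}$. It has $|\zeta|\ge e^{-CT}\varepsilon^{1/4}$, because $\zeta$ obeys a linear equation with bounded coefficients. The rotation defining its outer representative is thus through an angle $\lesssim\varepsilon^{1/2}$, and changes the real part by an amount $\lesssim\varepsilon^{5/4}$. With $\Delta=(Y_{j+1}-\tau_TY_j)/\varepsilon$, this representative is
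$$\pm\big(\tau_TZ_j+\varepsilon\operatorname{Re}\Delta+o(\varepsilon)\big).$$

At a real point, $S_{\mathbf C}=S\oplus S_\perp$, corresponding to the real and imaginary directions. By (4.1), $S_{\mathbf C}(Y_j)=S_{\mathbf C}(Z_j)+o(1)$. So (b) for $Y$ implies (b) for $Z$.

On $G_{j+1}$, the condition $|Z_{j+1}-a|\le\varepsilon$ confines $\operatorname{Re}\Delta$ to two balls of radius $2$. Also, $|S_\perp^{-1}\operatorname{Im}\Delta|\le2R$. The possible values of $\Delta$ are covered by $CR^2\det S_\perp$ unit balls. By (c) for $Y$, their conditional probability is at most $CR^3/\det S(Z_j)$. This is (c) for $Z$.

*Ordinary inner steps.* The chart and its inverse have bounded derivatives. In these coordinates, $S_{\mathbf C}^2$ and $S^2$ are therefore comparable, with constants independent of $T$, to
$$\operatorname{diag}(e^{2\lambda_uT},e^{2\lambda_uT},1,1,1)\qquad\text{and}\qquad\operatorname{diag}(e^{2\lambda_uT},1,1).$$
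Condition (b) for $Y$ becomes
$$u_{j+1}=e^{\lambda_uT}\big(u_j+O(\varepsilon R)\big),\quad v_{j+1}=e^{-\lambda_sT}v_j+O(\varepsilon R),\quad z'_{j+1}=e^{-bT}z'_j+O(\varepsilon R).$$
The same relations hold for $(|u|,\varsigma|v|,z')$, which gives (b) for $Z$.

The condition $|Z_{j+1}-a|\le\varepsilon$ confines $u_{j+1}$ to an annulus of width $O(\varepsilon)$. Its intersection with a disc of radius $O(\varepsilon Re^{\lambda_uT})$ is covered by $O(Re^{\lambda_uT})$ discs of radius $\varepsilon$. The possible points $Y_{j+1}$ are therefore covered by $CR^4e^{\lambda_uT}$ balls of radius $\varepsilon$. Each ball has conditional probability at most $CRe^{-2\lambda_uT}$. The total is at most $CR^5/\det S(Z_j)$, which is (c).

*Exceptional steps.* We claim that $|\zeta(Y_j)|\ge e^{-CT}$. At the end of an inner run this is clear, since $|u|>e^{-\lambda_uT}$.

At the start of a run, suppose that the preceding segment $\tau_{[0,T]}Y_{j-1}$ lay in $\mathcal B$. Then $|u(Y_{j-1})|\le\varepsilon^{1/4}$, and step $j-1$ would have been inner. So that segment contains a point outside $\mathcal B$, where $|\zeta|\ge c$. The linear equation for $\zeta$ now gives the claim.

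Both representatives of $Y_j$ are consequently within $\varepsilon e^{CT}$ of its gauge orbit. Being real, they are within $\varepsilon e^{CT}$ of each other, up to sign. Apply the estimate for an ordinary step to the new representative. It gives (b) with $R_j=e^{CT}$. For this value of $R_j$, with $C$ large enough, (c) is automatic by (4.1). ∎

## VII. Concluding Remarks

The long-time state of the laser is governed by two entropy principles. At given macroscopic variables, the atoms maximise their entropy density, as BS showed. Under the hyperbolicity conditions above, the distribution of those variables maximises the dynamical functional (3.2). The second principle is enforced by the laser's own quantum noise, on any time scale much longer than $\log N$.

Three limitations should be stated.

(1) Theorem 3.5 covers the two-level BS laser in its Lorenz phase. However, we know of no published proof of (L1) with $b\le2$, so for two-level atoms (L1) is a hypothesis. This is why Cor. 3.6 uses three-level atoms.

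(2) For exactly stationary states, we determine the distribution on the Lorenz attractor. That the attractor receives all the weight is proved only under the global hypothesis of Theorem 3.5(iii). If several attractors coexist, our argument does not determine their weights.

(3) For non-stationary states, the results concern time averages. Convergence at individual times $t\gg\log N$ would require a mixing argument, which we have not supplied.
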